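\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\PP{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\hg}{h_{\gcd}}

\title[Vojta's conjecture for Markov--Hurwitz varieties]{Vojta's conjecture for integer points of Markov--Hurwitz varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov equation, Vieta jumping, Vojta's conjecture, greatest common divisor, Arnoux--Rauzy algorithm}
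\subjclass[2020]{11J97, 11D25, 11D41, 11G50, 14G05}

\begin{document}
\begin{abstract}
A Markov--Hurwitz variety is an affine hypersurface $a_1x_1^2+\dots+a_nx_n^2+G=0$, where $n\geq3$ and $G$ is a multilinear polynomial of degree $n$. We prove that the integer points of such a variety satisfy Vojta's Main Conjecture over $\QQ$ for the archimedean place, on every smooth projective birational model and for every simple normal crossing divisor. As a consequence, the Lang--Vojta conjecture over $\ZZ$ holds for every smooth variety with a birational morphism to a Markov--Hurwitz variety. We also prove the analogue, in every dimension, of the bounds of Bugeaud--Corvaja--Zannier and Levin for greatest common divisors. The proofs rest on Vieta jumping and do not use the Subspace Theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Background}
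Let $n\geq3$. The subject of this paper is the set of integer solutions of the equation
\begin{equation}\label{eq:MH}
F:=a_1x_1^2+\dots+a_nx_n^2+G(x_1,\dots,x_n)=0.
\end{equation}
Here $a_1,\dots,a_n\in\QQ^\times$, and $G\in\QQ[x_1,\dots,x_n]$ is \emph{multilinear}, that is, of degree at most one in each variable. We assume that the coefficient of $x_1\cdots x_n$ in $G$ is nonzero. We call the hypersurface $U\subset\mathbb A^n$ defined by \eqref{eq:MH} a \emph{Markov--Hurwitz variety}, or an \emph{MH variety} for short.

The first examples are Markov's equation $x^2+y^2+z^2=3xyz$ \cite{Mar} and Hurwitz's equation $x_1^2+\dots+x_n^2=ax_1\cdots x_n$ \cite{Hur}. Their integer solutions were counted by Zagier \cite{Zag}, Baragar \cite{Bar}, and Gamburd, Magee and Ronan \cite{GMR}. The class also contains the surfaces $x^2+y^2+z^2-xyz=k$ studied by Ghosh and Sarnak \cite{GS}, the relative character varieties of the four-punctured sphere with rational parameters, and the generalized Markov equations of Gyoda and Matsushita \cite{GM}. The integer points are often Zariski dense (Remark \ref{rem:dense}). Their finer distribution is predicted by Vojta's Main Conjecture, which we state over $\QQ$.

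\begin{conjecture}[{\cite[Conjecture 3.4.3]{Voj}}]\label{conj:vojta}
Let $X$ be a smooth projective variety over $\QQ$, $D$ a simple normal crossing divisor, $A$ a big divisor, $S$ a finite set of places containing $\infty$, and $\varepsilon>0$. Then
\[m_S(D,P)+h_{K_X}(P)\leq\varepsilon h_A(P)+O(1)\]
for all $P\in X(\QQ)$ outside a proper Zariski closed subset.
\end{conjecture}

Here $m_S$ is the proximity function, and we write $m_\infty$ when $S=\{\infty\}$. This case already implies the Lang--Vojta conjecture over $\ZZ$:

\begin{conjecture}\label{conj:LV}
Let $V$ be a smooth quasi-projective variety of log general type over $\QQ$, and let $\mathcal V$ be a model of finite type over $\ZZ$. Then $\mathcal V(\ZZ)$ is not Zariski dense in $V$.
\end{conjecture}

Both conjectures are open even for rational surfaces. One difficulty is that they are sensitive to blowing up. Silverman \cite{Sil05} observed that Conjecture \ref{conj:vojta} for a blow-up amounts to a bound for greatest common divisors. For algebraic tori such bounds were derived from the Subspace Theorem by Bugeaud, Corvaja and Zannier \cite{BCZ} and Corvaja and Zannier \cite{CZ05} in dimension two, and by Levin \cite{Lev} in every dimension. Wang and Yasufuku \cite{WY} treated complements of sufficiently many numerically parallel ample divisors. Matsuzawa \cite{Mat} obtained such bounds along a generic orbit of a single self-map, under a condition on its dynamical degrees. For cubic surfaces, Corvaja and Zannier \cite{CZ10} proved that integral points are degenerate on the complement of two completely reducible hyperplane sections.

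These results do not cover the integer points of an MH variety. Its boundary is a single hyperplane section, and its integer points are moved by a large group rather than by a single map. We prove the predicted statements for these points in every dimension.

\subsection{Vojta's inequality and degeneracy of integer points}
For $P\in U(\QQ)$, let $N(P)$ be the logarithm of the least common denominator of the coordinates, and let
\[h(P)=N(P)+\log\max\{1,|x_1(P)|,\dots,|x_n(P)|\}\]
be the height. The integer points are those with $N(P)=0$. If $X$ is birational to $U$, we identify the points of a common dense open subset.

\begin{theorem}[Theorem \ref{thm:vojta}]\label{intro:vojta}
Let $X$ be a smooth projective variety birational over $\QQ$ to an MH variety $U$. Let $D$ be a simple normal crossing divisor on $X$, $A$ a big divisor, and $\varepsilon>0$. Then there are a proper Zariski closed subset $Z\subset U$ and a constant $C$ such that
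\[m_\infty(D,P)+h_{K_X}(P)\leq\varepsilon h_A(P)+CN(P)\qquad\text{for all }P\in U(\QQ)\setminus Z.\]
In particular, Conjecture \ref{conj:vojta} with $S=\{\infty\}$ holds for the integer points of $U$.
\end{theorem}

When $X$ is obtained by blowing up the projective closure of $U$, and $D$ consists of boundary and exceptional divisors, we obtain the same inequality for every $S$. We do not prove Conjecture \ref{conj:vojta} for all rational points of $X$, which would require the removal of the term $CN(P)$. The integer points are, however, all that is needed for Conjecture \ref{conj:LV}.

\begin{theorem}[Corollary \ref{cor:LV}]
Conjecture \ref{conj:LV} holds for every $V$ that admits a birational morphism to an MH variety.
\end{theorem}

\subsection{Greatest common divisors}
At the finite places, Theorem \ref{intro:vojta} rests on the following analogue of Levin's theorem.

\begin{theorem}[Theorem \ref{thm:gcd}]\label{intro:gcd}
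Let $f,g\in\ZZ[x_1,\dots,x_n]$ be polynomials whose common zero set in $U$ has codimension at least two, and let $\varepsilon>0$. Then
\[\gcd\bigl(f(P),g(P)\bigr)\leq\max_i|x_i(P)|^{\varepsilon}\]
for all integer points $P$ of $U$ outside a proper Zariski closed subset.
\end{theorem}

The exceptional set cannot in general be taken finite (Example \ref{ex:fib}).

\subsection{Growth rates and Vieta jumping}
Along a Zariski generic sequence of integer points, each rational function has a growth rate. Vieta jumping acts on the growth rates of the coordinates by the subtractive algorithm of Arnoux and Rauzy \cite{AR}. This linearization is the one used for counting in \cite{Zag,Bar,GMR}. We draw two consequences from it.

First, in suitable coordinates no cancellation occurs in any polynomial (Theorem \ref{thm:monomial}). This gives Vojta's inequality at the archimedean place. Second, every subvariety of codimension two lies in the zero set of a nonzero regular function of arbitrarily slow growth (Proposition \ref{prop:slow}). This gives the inequality at the finite places. For the second statement we compare the degrees of the subvariety with the square of the growth rate. A comparison of this kind also underlies \cite{Mat}. The point here is a contraction (Lemma \ref{lem:contraction}) that holds along every infinite path of the algorithm, periodic or not.

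\section{Markov--Hurwitz varieties and Vieta jumping}
In this section we collect the algebraic facts about $U$ that are used later. We write $R=\QQ[x_1,\dots,x_n]/(F)$.

\begin{proposition}\label{prop:normal}
The variety $U$ is normal and geometrically irreducible.
\end{proposition}
\begin{proof}
Completing the square in $x_n$ identifies $U$ with a hypersurface $r^2=\Delta(x_1,\dots,x_{n-1})$. It suffices to show that $\Delta$ is nonconstant and squarefree over $\overline\QQ$. Write
\[F=a_1x_1^2+a_nx_n^2+\alpha x_1x_n+\beta x_1+\gamma x_n+\tau,\qquad \alpha,\beta,\gamma,\tau\in\QQ[x_2,\dots,x_{n-1}].\]
In the variable $x_2$, the polynomial $\alpha$ has degree $1$, $\tau$ has degree $2$, and $\beta,\gamma$ have degree at most $1$. Hence $\Delta=(\alpha x_1+\gamma)^2-4a_n(a_1x_1^2+\beta x_1+\tau)$ has degree $2$ in $x_1$. Its discriminant with respect to $x_1$ is
\[16a_n\bigl((\alpha^2-4a_1a_n)\tau-\alpha\beta\gamma+a_n\beta^2+a_1\gamma^2\bigr).\]
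This has degree $4$ in $x_2$, so it is nonzero. Thus no repeated factor of $\Delta$ involves $x_1$. The same argument applies to $x_2,\dots,x_{n-1}$.
\end{proof}

Write $F=a_ix_i^2+B_ix_i+C_i$, where $B_i$ and $C_i$ do not involve $x_i$. The polynomial $B_i$ is multilinear, and $C_i$ is the sum of $\sum_{j\ne i}a_jx_j^2$ and a multilinear polynomial. If $y=(y_1,\dots,y_n)$ solves \eqref{eq:MH}, the \emph{$i$-th Vieta jumping} replaces $y_i$ by the other root
\[y_i'=-B_i(y)/a_i-y_i.\]
It is an involution, and $y_iy_i'=C_i(y)/a_i$.

\begin{definition}
A \emph{frame} is an element of $R^n$ obtained from $(x_1,\dots,x_n)$ by finitely many Vieta jumpings.
\end{definition}

The entries of a frame generate $R$, and each of them is integral over the ring generated by the others. Hence any $n-1$ of them are algebraically independent.

Let $F_i=\partial F/\partial x_i$. The rational form
\begin{equation}\label{eq:omega}
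\omega=(-1)^i\,\frac{dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n}{F_i(x)}
\end{equation}
on $U$ does not depend on $i$, and it generates the canonical sheaf of the smooth locus. The $i$-th Vieta jumping fixes the numerator of \eqref{eq:omega} and changes the sign of the denominator. We therefore have the following lemma.

\begin{lemma}\label{lem:omega}
Up to sign, \eqref{eq:omega} remains true when $x$ is replaced by any frame.
\end{lemma}

\begin{remark}\label{rem:dense}
For $x_1^2+\dots+x_n^2=nx_1\cdots x_n$, the positive integer solutions are Zariski dense. Indeed, $(1,\dots,1)$ is one, and all of them are smooth points. Fixing all but two coordinates of a positive solution gives an irreducible conic, on which Vieta jumping produces infinitely many positive solutions. So each component of their Zariski closure is tangent to all the vector fields $F_j\partial_i-F_i\partial_j$, and these span the tangent space at smooth points of $U$.
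\end{remark}

\section{Admissible sequences and growth rates}
In this section we reduce height inequalities to statements about sequences of points. The logarithmic height of a rational number is also denoted by $h$. For $\mathbf f=(f_1,\dots,f_r)\in R^r$ and a point $P\in U(\QQ)$ that is not a common zero of the $f_j$, we set
\[\hg(\mathbf f,P)=\sum_p\max\Bigl\{0,\min_j\ord_pf_j(P)\Bigr\}\log p.\]
If the $f_j(P)$ are integers, this is the logarithm of their greatest common divisor.

\begin{lemma}\label{lem:basic}
Let $0\neq f\in R$. For $P\in U(\QQ)$ with $f(P)\neq0$, the following statements hold, with implied constants independent of $P$:
\begin{itemize}
\item[(1)] $\bigl|\log|f(P)|\bigr|\leq h(f(P))=O(h(P)+1)$,
\item[(2)] $h(f(P))=\log|f(P)|+O(N(P)+1)$,
\item[(3)] if $f\in(f_1,\dots,f_r)$, then $\hg(\mathbf f,P)\leq h(f(P))+O(N(P)+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
The logarithm of the denominator of a fixed polynomial at $P$ is $O(N(P)+1)$. This gives (1) and (2). For (3), write $f=\sum g_jf_j$, and let $q$ be the least common denominator of the $g_j(P)$. Then $\min_j\ord_pf_j(P)\leq\ord_pf(P)+\ord_pq$. We take positive parts and sum over $p$.
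\end{proof}

\begin{definition}
A sequence $(P_\nu)$ in $U(\QQ)$ is \emph{admissible} if
\begin{itemize}
\item[(i)] each nonzero $f\in R$ vanishes at $P_\nu$ for only finitely many $\nu$,
\item[(ii)] $N(P_\nu)=o(h(P_\nu))$,
\item[(iii)] for each $f\in\QQ(U)^\times$, the limit
\[w(f)=\lim_{\nu\to\infty}\frac{\log|f(P_\nu)|}{h(P_\nu)}\]
exists in $\RR$.
\end{itemize}
We call $w(f)$ the \emph{growth rate} of $f$, and we put $w(0)=-\infty$.
\end{definition}

By (i) and Northcott's theorem, $h(P_\nu)\to\infty$. Since $R$ is countable, Lemma \ref{lem:basic} (1) shows that every sequence satisfying (i) and (ii) has an admissible subsequence. The growth rate vanishes on $\QQ^\times$ and satisfies
\[w(fg)=w(f)+w(g),\qquad w(f+g)\leq\max\{w(f),w(g)\}.\]
In particular, if one term of a sum has strictly larger growth rate than all the others, then the sum has that growth rate and is nonzero. By (ii) and Lemma \ref{lem:basic} (2), we have $\max_iw(x_i)=1$ and
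\begin{equation}\label{eq:positive}
w(f)=\lim_{\nu\to\infty}\frac{h(f(P_\nu))}{h(P_\nu)}\geq0\qquad(0\neq f\in R).
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $W\subset U$ be a dense open subset, and let $\varphi\colon W(\QQ)\to\RR$ satisfy $\varphi\leq c(h+1)$ for a constant $c$. Assume that $\liminf\varphi(P_\nu)/h(P_\nu)\leq0$ for every admissible sequence. Then for each $\varepsilon>0$ there is a constant $C$ such that $\varphi\leq\varepsilon h+CN$ outside a proper Zariski closed subset.
\end{lemma}
\begin{proof}
Suppose that this fails for some $\varepsilon$. Enumerate the nonzero elements of $R$ as $g_1,g_2,\dots$. For each $\nu$ there is $P_\nu\in W(\QQ)$ with
\[(g_1\cdots g_\nu)(P_\nu)\neq0,\qquad\varphi(P_\nu)>\varepsilon h(P_\nu)+\nu N(P_\nu).\]
Then (i) holds, and (ii) follows from $\nu N(P_\nu)\leq c(h(P_\nu)+1)$. An admissible subsequence contradicts the assumption.
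\end{proof}

\section{Descent of growth rates}\label{sec:descent}
In this section we fix an admissible sequence with growth rate $w$. Our aim is the following theorem.

\begin{theorem}\label{thm:monomial}
There are a frame $y$ and an index $o$ such that the entries $s_1,\dots,s_{n-1}$ of $y$ other than $y_o$ have the following properties:
\begin{itemize}
\item[(1)] every nonzero polynomial $\sum c_\alpha s^\alpha$ with rational coefficients has growth rate $\max\{w(s^\alpha)\mid c_\alpha\neq0\}$,
\item[(2)] $w(F_o(y))\leq w(s_1\cdots s_{n-1})$.
\end{itemize}
\end{theorem}

\subsection{Charts}
Choose a frame $y$ in which the number of entries of growth rate $0$ is as large as possible. Let $z$ be the tuple of these entries, and let $I$ be the set of the remaining indices. By \eqref{eq:positive}, we have $w(y_i)>0$ for $i\in I$, and every nonzero element of $\QQ[z]\subset R$ has growth rate $0$.

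The set $I$ is nonempty, because $y$ generates $R$. It cannot be a single index $i$, since $a_iy_i^2$ would then be the only term of largest growth rate in $F(y)=0$. So $|I|=d+1$ with $d\geq1$, and $z$ consists of $n-1-d$ algebraically independent elements. We set $k=\QQ(z)$. Then $w$ vanishes on $k^\times$, and \eqref{eq:MH} becomes
\begin{equation}\label{eq:reduced}
\sum_{i\in I}a_iy_i^2+G_k\bigl((y_i)_{i\in I}\bigr)=0,
\end{equation}
where $G_k$ is multilinear with coefficients in $\QQ[z]$. The coefficient of $\prod_{i\in I}y_i$ in $G_k$ is nonzero, because it contains the product of all entries of $z$ as a monomial.

We call a frame \emph{reduced} if it is obtained from the chosen one by Vieta jumpings at indices in $I$. Every reduced frame contains the same tuple $z$ and satisfies \eqref{eq:reduced}. By maximality, its entries with index in $I$ have positive growth rate.

\begin{lemma}\label{lem:dominant}
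In each reduced frame $y$ there is $o\in I$ with $w(y_o)=\sum_{i\in I\setminus\{o\}}w(y_i)$.
\end{lemma}
\begin{proof}
Let $\Sigma=\sum_{i\in I}w(y_i)$, and let $w(y_o)$ be the largest summand. The top term of $G_k$ has growth rate $\Sigma$, and its other terms have smaller growth rate. If $2w(y_o)<\Sigma$, the top term of $G_k$ is the only term of largest growth rate in \eqref{eq:reduced}. If $2w(y_o)>\Sigma$, the same is true of $a_oy_o^2$. Both are impossible, so $2w(y_o)=\Sigma$.
\end{proof}

We call such an entry $y_o$ \emph{dominant}. A \emph{chart} is a tuple $t=(t_1,\dots,t_d)$ obtained by deleting a dominant entry from the part $(y_i)_{i\in I}$ of a reduced frame and ordering the remaining entries. Its \emph{weight vector} is $\ell=(w(t_1),\dots,w(t_d))\in\RR_{>0}^d$.

\begin{lemma}\label{lem:step}
Assume that $d\geq2$. For each chart $t$ there are an index $i$ and a chart $t'$ with the following properties:
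\begin{itemize}
\item[(1)] $t'_j=t_j$ for $j\neq i$, and $\ell_i'=\ell_i-\sum_{j\neq i}\ell_j$,
\item[(2)] $t_i'$ is a root of $T^2+B(t)T+C(t)$, where $B,C\in\QQ[z][t]$ have degree at most $1$ and $2$, respectively, in each $t_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u$ be the deleted entry and $u'$ its Vieta jumping. They are the roots of a polynomial as in (2), in which $C$ is a linear combination of the $t_j^2$ and of multilinear monomials. We have $w(u)=\sum_j\ell_j$. Since $d\geq2$,
\[w(uu')=w(C(t))\leq\max\{2\ell_1,\dots,2\ell_d,w(u)\}<2w(u).\]
Hence $w(u')<\sum_j\ell_j$, and $u'$ is not dominant in the new reduced frame. By Lemma \ref{lem:dominant}, some $t_i$ is dominant there, that is, $\ell_i=w(u')+\sum_{j\neq i}\ell_j$. We put $t_i'=u'$.
\end{proof}

\subsection{The subtractive algorithm}
Assume that $d\geq2$. Iterating Lemma \ref{lem:step}, we obtain charts $t^{(m)}$, weight vectors $\ell^{(m)}$ and indices $i_m$ for all $m\geq0$. We call $i_m$ the \emph{pivot} at step $m$. Let $M_i$ be the matrix that replaces the $i$-th coordinate of a column vector by the sum of all its coordinates. Then
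\[\ell^{(m)}=M_{i_m}\ell^{(m+1)}.\]
For a row vector $c$, we have
\begin{equation}\label{eq:row}
(cM_i)_i=c_i,\qquad(cM_i)_j=c_j+c_i\quad(j\neq i).
\end{equation}
Part (2) of the next lemma is known in the theory of Arnoux--Rauzy words; see Andrieu \cite{And}. We include a proof.

\begin{lemma}\label{lem:AR}
The following statements hold:
\begin{itemize}
\item[(1)] every index is the pivot infinitely often, and $\ell^{(m)}\to0$,
\item[(2)] the coordinates of $\ell^{(0)}$ are linearly independent over $\QQ$.
\end{itemize}
\end{lemma}
\begin{proof}
The sum of the coordinates drops by $\sum_{j\neq i_m}\ell_j^{(m)}$ at step $m$, so these quantities tend to $0$. If $j$ were the pivot only finitely often, then $\ell_j^{(m)}$ would eventually be a positive constant occurring in each of them. Thus every index is the pivot infinitely often. As $d\geq2$, every index also fails to be the pivot infinitely often. Hence the non-increasing sequence $\ell_j^{(m)}$ tends to $0$. This proves (1).

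For (2), suppose that $c^{(0)}\ell^{(0)}=0$ for a nonzero integer row vector $c^{(0)}$, and put $c^{(m+1)}=c^{(m)}M_{i_m}$. Then $c^{(m)}\neq0$ and $c^{(m)}\ell^{(m)}=0$, so
\[\min_jc_j^{(m)}<0<\max_jc_j^{(m)}.\]
By \eqref{eq:row}, we obtain $c^{(m+1)}$ from $c^{(m)}$ by replacing the pivot entry by $0$ and then adding the same number to all entries. Therefore the positive integer $\max_jc_j^{(m)}-\min_jc_j^{(m)}$ does not increase, and it is eventually constant. From then on, the set of indices attaining the maximum changes at each step only by the removal of the pivot. By (1) this set becomes empty, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monomial}]
Take a reduced frame $y$ with dominant entry $y_o$ and chart $t$, and let $s$ consist of the entries of $z$ and $t$. Distinct monomials in $t$ have distinct growth rates. This is clear for $d=1$, and it is Lemma \ref{lem:AR} (2) for $d\geq2$. Since nonzero elements of $\QQ[z]$ have growth rate $0$, we obtain (1). Statement (2) follows from $F_o(y)=2a_oy_o+B_o(y)$, because $w(y_o)=w(s_1\cdots s_{n-1})$ and $B_o$ is multilinear.
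\end{proof}

\begin{example}
Consider the Markov triples $(1,2,5),(2,5,29),(5,29,433),\dots$, obtained by always jumping the smallest entry. The growth rates of the coordinates are $(\phi^{-2},\phi^{-1},1)$, where $\phi$ is the golden ratio. Here $d=2$, and the descent is the subtractive Euclidean algorithm applied to $(\phi^{-2},\phi^{-1})$.
\end{example}

\section{Functions of slow growth and greatest common divisors}
In this section we prove the following theorem, which contains Theorem \ref{intro:gcd}.

\begin{theorem}\label{thm:gcd}
Let $\mathbf f\in R^r$ be a tuple whose common zero set has codimension at least two in $U$. The following statements hold:
\begin{itemize}
\item[(1)] $\hg(\mathbf f,P_\nu)=o(h(P_\nu))$ for every admissible sequence,
\item[(2)] for each $\varepsilon>0$ there is a constant $C$ such that $\hg(\mathbf f,P)\leq\varepsilon h(P)+CN(P)$ for all $P\in U(\QQ)$ outside a proper Zariski closed subset.
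\end{itemize}
\end{theorem}

It will be deduced from the next proposition.

\begin{proposition}\label{prop:slow}
Let $w$ be the growth rate of an admissible sequence, and let $\mathfrak p\subset R$ be a prime ideal of height two. Then $\inf\{w(f)\mid0\neq f\in\mathfrak p\}=0$.
\end{proposition}

\subsection{Degrees of a subvariety of codimension two}
We keep the notation of Section \ref{sec:descent}. If $\mathfrak p\cap\QQ[z]\neq0$, then $\mathfrak p$ contains an element of growth rate $0$, and Proposition \ref{prop:slow} holds. We therefore assume that $\mathfrak p\cap\QQ[z]=0$. The fraction field $L$ of $R/\mathfrak p$ then contains $k$, and its transcendence degree over $k$ is
\[(n-3)-(n-1-d)=d-2.\]
In particular, $d\geq2$. Images in $L$ are denoted by a bar. For every chart $t$, the field $L$ is finite over $k(\bar t)$. For $i\neq j$ we define
\[\delta_{ij}=\bigl[L:k(\bar t_l\mid l\neq i,j)\bigr]\]
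if this degree is finite, and $\delta_{ij}=0$ otherwise.

\begin{lemma}\label{lem:degrees}
Let $t$, $t'$ and $i$ be as in Lemma \ref{lem:step}, and let $\delta'_{jl}$ be the degrees attached to $t'$. Then $\delta'_{ij}=\delta_{ij}$ for $j\ne i$, and
\[\delta'_{jl}\leq\delta_{jl}+\delta_{ij}+\delta_{il}\qquad\text{for distinct }j,l\neq i.\]
\end{lemma}
\begin{proof}
The first statement is clear. For the second, let $k'$ be generated over $k$ by the $d-3$ elements $\bar t_q$ with $q\notin\{i,j,l\}$. If they are algebraically dependent over $k$, then $\delta'_{jl}=0$. Otherwise $L$ is a function field in one variable over $k'$. The polar divisor of $g\in L$ has degree $[L:k'(g)]$ over $k'$ if $g$ is transcendental, and degree $0$ otherwise. Thus the polar divisors of $\bar t_i,\bar t_j,\bar t_l,\bar t'_i$ have degrees $\delta_{jl},\delta_{il},\delta_{ij},\delta'_{jl}$, respectively.

At a place of $L/k'$, let $\mu$ be the sum of the pole orders of $\bar t_i,\bar t_j,\bar t_l$. By Lemma \ref{lem:step} (2), the pole orders of $B(\bar t)$ and $C(\bar t)$ are at most $\mu$ and $2\mu$. So the root $\bar t_i'$ has pole order at most $\mu$. Summing over the places gives the inequality.
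\end{proof}

To the chart $t^{(m)}$ we attach the quadratic form and the number
\[Q_m(X)=\sum_{i<j}\delta^{(m)}_{ij}X_iX_j,\qquad\Psi_m=Q_m(\ell^{(m)}).\]
The degrees may grow along the descent, but the weights decrease fast enough to compensate.

\begin{lemma}\label{lem:contraction}
We have $\Psi_m\to0$.
\end{lemma}
\begin{proof}
For quadratic forms, we write $\preceq$ for inequality of all coefficients. Lemma \ref{lem:degrees} says that $Q_{m+1}(X)\preceq Q_m(M_{i_m}X)$. Since the matrices $M_i$ are non-negative, for $m'>m$ we get
\begin{equation}\label{eq:compose}
Q_{m'}(X)\preceq Q_m(MX),\qquad M=M_{i_m}\cdots M_{i_{m'-1}}.
\end{equation}
As $\ell^{(m)}=M\ell^{(m')}$, the sequence $\Psi_m$ is non-increasing. It suffices to find, for each $m$, some $m'>m$ with $\Psi_{m'}\leq\frac34\Psi_m$.

By Lemma \ref{lem:AR} (1), there is a least $m'$ such that every index occurs among $i_m,\dots,i_{m'}$. Put $e=i_{m'}$. The indices occurring in the product $M$ are exactly those different from $e$.

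We claim that in each row of $M$ the $e$-th entry is maximal. A row of $M$ is obtained from a unit row vector by applying \eqref{eq:row} successively. Let $j\neq e$. Just after a step with pivot $j$, the $e$-th entry is at least the $j$-th entry. Each later step has pivot different from $e$, so it adds at least as much to the $e$-th entry as to the $j$-th. This proves the claim.

Let $v$ be the $e$-th column of $M$, and write $\ell'=\ell^{(m')}$. Since $e$ is the pivot at step $m'$, we have $\ell'_e>\sum_{j\neq e}\ell'_j$. Hence, entry by entry,
\[\ell^{(m)}=M\ell'\leq\Bigl(\sum_j\ell'_j\Bigr)v\leq2\ell'_ev.\]
The coefficient of $X_e^2$ is $Q_m(v)$ on the right side of \eqref{eq:compose}, and it is $0$ on the left side. Therefore
\[\Psi_{m'}\leq Q_m(M\ell')-Q_m(v)(\ell'_e)^2=\Psi_m-Q_m(\ell'_ev)\leq\Psi_m-Q_m\bigl(\tfrac12\ell^{(m)}\bigr)=\tfrac34\Psi_m.\qedhere\]
\end{proof}

\subsection{Construction of the auxiliary function}
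\begin{lemma}\label{lem:hilbert}
Let $t$ be a chart and $b_1,\dots,b_d$ positive integers. The monomials $\bar t^{\,\alpha}$ with $0\leq\alpha_j\leq b_j$ span a $k$-subspace of $L$ of dimension at most
\[(d-1)!\,b_1\cdots b_d\sum_{i<j}\frac{\delta_{ij}}{b_ib_j}.\]
\end{lemma}
\begin{proof}
Let $Y$ be the closure of $\operatorname{Spec}k[\bar t]$ in $(\PP^1_k)^d$. It has dimension $d-2$. Let $H_l$ be the class of a fiber of the $l$-th projection. The intersection number $Y\cdot\prod_{l\neq i,j}H_l$ is the degree of the projection of $Y$ that omits the factors $i$ and $j$, so it is at most $\delta_{ij}$. Since $H_l^2=0$, the degree of $Y$ in the embedding given by $\sum b_lH_l$ is at most
\[(d-2)!\sum_{i<j}\delta_{ij}\prod_{l\neq i,j}b_l.\]
The dimension to be estimated is the number of conditions that $Y$ imposes on linear forms in this embedding. Over an algebraically closed field, an irreducible variety of dimension $d-2$ and degree $g$ imposes at most $g+d-2\leq(d-1)g$ conditions \cite[Corollary 18.12]{Har}. As $Y$ is geometrically reduced, we conclude by summing over its geometric components.
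\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Let $\varepsilon>0$. By Lemmas \ref{lem:AR} (1) and \ref{lem:contraction}, there is a chart $t=t^{(m)}$ with $\ell_j\leq\varepsilon$ for all $j$ and $(d-1)!\,\Psi_m\leq\varepsilon^2$. Put $b_j=\lceil\varepsilon/\ell_j\rceil$, so that $\varepsilon\leq b_j\ell_j\leq2\varepsilon$. The bound in Lemma \ref{lem:hilbert} is at most
\[(d-1)!\,b_1\cdots b_d\,\frac{\Psi_m}{\varepsilon^2}\leq b_1\cdots b_d<\prod_j(b_j+1).\]
So the monomials in that lemma are linearly dependent over $k$. Clearing denominators, we obtain a nonzero polynomial $f\in\QQ[z][t]$ which lies in $\mathfrak p$ and has degree at most $b_j$ in $t_j$. It is nonzero in $R$, since the entries of $z$ and $t$ are algebraically independent. Finally, $0\leq w(f)\leq\sum_jb_j\ell_j\leq2d\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gcd}]
The ideal $(f_1,\dots,f_r)$ contains a finite product of prime ideals of height at least two, and each of these contains a prime ideal of height two. By Proposition \ref{prop:slow}, it therefore contains nonzero elements $f$ of arbitrarily small growth rate. For each such $f$, Lemma \ref{lem:basic} (3) and \eqref{eq:positive} give
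\[\limsup_{\nu\to\infty}\frac{\hg(\mathbf f,P_\nu)}{h(P_\nu)}\leq w(f).\]
This proves (1). By Lemma \ref{lem:basic} (1) and (3), we have $\hg(\mathbf f,P)=O(h(P)+1)$ on a dense open subset. So (2) follows from Lemma \ref{lem:reduction}.
\end{proof}

\begin{corollary}
Let $f$ and $g$ be as in Theorem \ref{intro:gcd}. Assume that $f$ has non-negative coefficients and involves every variable. Then the positive integer points $P$ of $U$ with $f(P)\mid g(P)$ are not Zariski dense.
\end{corollary}
\begin{proof}
At such a point, $\gcd(f(P),g(P))=f(P)\geq\max_ix_i(P)$. We apply Theorem \ref{intro:gcd} with $\varepsilon=1/2$.
\end{proof}

\begin{example}\label{ex:fib}
Let $u_m$ be the $m$-th Fibonacci number. Then $(x,y,z)=(1,u_{2m-1},u_{2m+1})$ is a Markov triple. For even $m$, both $y-1$ and $z-1$ are divisible by $u_m$, which has the order of magnitude of $z^{1/2}$. So for $f=y-1$, $g=z-1$ and $\varepsilon<1/2$, the exceptional set must contain the conic $x=1$.
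\end{example}

\section{Logarithmic forms and Vojta's inequality}
In this section we prove Theorem \ref{intro:vojta}. We use local heights $\lambda_{E,v}$ of divisors and closed subschemes $E$, with their standard properties \cite{Sil87}. They are additive, compatible with pull-back, and monotone under inclusion, up to errors that are bounded at each place and zero at all but finitely many. We have $h_E=\sum_v\lambda_{E,v}$ and $m_S(E,\cdot)=\sum_{v\in S}\lambda_{E,v}$. Points are always taken outside the supports involved. Let $\overline U$ be the closure of $U$ in $\PP^n$.

\begin{theorem}\label{thm:vojta}
Let $X$ be a smooth projective variety birational over $\QQ$ to $U$. Let $D$, $A$, $S$ and $\varepsilon$ be as in Conjecture \ref{conj:vojta}. Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] $S=\{\infty\}$,
\item[(b)] the birational map $\rho\colon X\to\overline U$ is a morphism, and $\rho(D)\cap U$ has codimension at least two in $U$.
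\end{itemize}
Then there is a constant $C$ such that
\[m_S(D,P)+h_{K_X}(P)\leq\varepsilon h_A(P)+CN(P)\]
for all $P\in U(\QQ)$ outside a proper Zariski closed subset.
\end{theorem}

We take $K_X=\dv_X\omega$, and we treat the archimedean and the finite places separately.

\subsection{The archimedean place}
The next lemma is a form of the familiar fact that logarithmic forms are bounded along monomial valuations.

\begin{lemma}\label{lem:logforms}
Let $w$ be the growth rate of an admissible sequence. If $f_1,\dots,f_{n-1}\in\QQ(U)^\times$ and
\[\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_{n-1}}{f_{n-1}}=J\omega,\]
then $w(J)\leq0$.
\end{lemma}
\begin{proof}
Take $y$, $o$ and $s$ as in Theorem \ref{thm:monomial}, and put $r=F_o(y)$. Then $\QQ(U)=\QQ(s)(r)$ is a quadratic extension with $r^2\in\QQ(s)$. Let $\theta_j$ be the extension to $\QQ(U)$ of the derivation $s_j\,\partial/\partial s_j$. The set
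\[\Gamma=\{f\in\QQ(U)^\times\mid w(\theta_jf/f)\leq0\text{ for all }j\}\]
is a multiplicative group. We show that $\Gamma=\QQ(U)^\times$.

By Theorem \ref{thm:monomial} (1), $\Gamma$ contains all nonzero polynomials in $s$, and hence $\QQ(s)^\times$. It contains $r$, because $2\theta_jr/r=\theta_j(r^2)/r^2$. Now let $f=a+br\neq0$ with $a,b\in\QQ(s)$, and put $f^*=a-br$. Since $2a=f+f^*$ and $2br=f-f^*$, both $w(\theta_jf)$ and $w(\theta_jf^*)$ are at most
\[\max\{w(a),w(br)\}\leq\max\{w(f),w(f^*)\}.\]
So at least one of $f$ and $f^*$ lies in $\Gamma$. Their product lies in $\QQ(s)^\times\subset\Gamma$, and therefore both do.

By Lemma \ref{lem:omega},
\[J=\pm\det\Bigl(\frac{\theta_jf_i}{f_i}\Bigr)_{i,j}\cdot\frac{r}{s_1\cdots s_{n-1}}.\]
The first factor has growth rate at most $0$ by what we have shown, and so does the second by Theorem \ref{thm:monomial} (2).
\end{proof}

\begin{proposition}\label{prop:arch}
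For every admissible sequence, $\displaystyle\liminf_{\nu\to\infty}\lambda_{K_X+D,\infty}(P_\nu)/h(P_\nu)\leq0$.
\end{proposition}
\begin{proof}
After passing to a subsequence, $P_\nu$ converges to a point $\xi$ of the compact space $X(\RR)$. Since $D$ has simple normal crossings, there are an open subset $W\subset X$ defined over $\QQ$ with $\xi\in W(\RR)$, and regular functions $f_1,\dots,f_{n-1}$ on $W$, such that the $df_i$ form a basis of $\Omega^1_W$ and $D\cap W$ is defined by $f_1\cdots f_q$ for some $q\geq0$. Write $\omega=g\,df_1\wedge\dots\wedge df_{n-1}$. On $W$, the divisor $K_X+D$ has the equation
\[gf_1\cdots f_q=\frac1{Jf_{q+1}\cdots f_{n-1}},\]
where $J$ is as in Lemma \ref{lem:logforms}. For large $\nu$, the points $P_\nu$ lie in a compact subset of $W(\RR)$, on which the $f_i$ are bounded. Hence
\[\lambda_{K_X+D,\infty}(P_\nu)\leq\log|J(P_\nu)|+O(1),\]
and the statement follows from $w(J)\leq0$.
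\end{proof}

\subsection{The finite places}
\begin{proposition}\label{prop:finite}
Let $(P_\nu)$ be an admissible sequence. The following statements hold:
\begin{itemize}
\item[(1)] Let $\rho\colon X'\to\overline U$ be a birational morphism from a smooth projective variety. If $E$ is an effective divisor on $X'$ such that $\rho(E)\cap U$ has codimension at least two, then $\sum_p\lambda_{E,p}(P_\nu)=o(h(P_\nu))$.
\item[(2)] We have $\displaystyle\limsup_{\nu\to\infty}\sum_p\lambda_{K_X,p}(P_\nu)/h(P_\nu)\leq0$.
\end{itemize}
\end{proposition}
\begin{proof}
For (1), choose polynomials $\mathbf f=(f_1,\dots,f_r)$ with integer coefficients whose zero set in $U$ is $\rho(E)\cap U$. Let $Y\subset\overline U$ be the subscheme defined by their homogenizations, and let $H$ be the hyperplane section at infinity. If $q$ is the least common denominator of the coordinates of $P$, we may take
\[\lambda_{H,p}(P)=\ord_pq\cdot\log p,\qquad\lambda_{Y,p}(P)=\min_j\ord_p\bigl(q^{\deg f_j}f_j(P)\bigr)\log p.\]
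The support of $E$ lies in $\rho^{-1}(Y\cup H)$, so the ideal of $E$ contains a power of the product of the ideals of $\rho^{-1}Y$ and $\rho^{-1}H$. Hence
\[\sum_p\lambda_{E,p}(P)=O\bigl(\hg(\mathbf f,P)+N(P)+1\bigr),\]
and (1) follows from Theorem \ref{thm:gcd} (1).

For (2), choose a smooth projective variety $X'$ with birational morphisms $\pi\colon X'\to X$ and $\rho\colon X'\to\overline U$ that resolve the given birational map. Let $E$ be the positive part of $\dv_{X'}\omega$. By Proposition \ref{prop:normal}, over the generic point of each prime divisor of $U$ the map $\rho$ is an isomorphism, and $\omega$ has neither a zero nor a pole there. Thus $E$ satisfies the assumption of (1). Since $X$ is smooth, $\pi^*K_X\leq\dv_{X'}\omega\leq E$. So $\sum_p\lambda_{K_X,p}\leq\sum_p\lambda_{E,p}+O(1)$, which proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:vojta} and degeneracy of integer points}
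\begin{proof}[Proof of Theorem \ref{thm:vojta}]
Put $\varphi=m_S(D,\cdot)+h_{K_X}$. On a dense open subset we have $\varphi\leq c(h+1)$ for some constant $c$, and
\[\varphi=\lambda_{K_X+D,\infty}+\sum_p\lambda_{K_X,p}+\sum_{p\in S\setminus\{\infty\}}\lambda_{D,p}+O(1).\]
Consider an admissible sequence. The last sum is empty in case (a). In case (b) it is $o(h(P_\nu))$, by Proposition \ref{prop:finite} (1) with $E=D$. Propositions \ref{prop:arch} and \ref{prop:finite} (2) now give $\liminf\varphi(P_\nu)/h(P_\nu)\leq0$.

Since $A$ is big, there is $c'>0$ with $h\leq c'h_A$ outside a proper Zariski closed subset. Here the usual additive constant is absorbed by discarding finitely many points of small height. We conclude by applying Lemma \ref{lem:reduction} with $\varepsilon/c'$ in place of $\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:LV}
Let $V$ be a smooth quasi-projective variety of log general type over $\QQ$ with a birational morphism $V\to U$. Then $\mathcal V(\ZZ)$ is not Zariski dense in $V$ for any model $\mathcal V$ of finite type over $\ZZ$.
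\end{corollary}
\begin{proof}
Write $V=X\setminus D$, where $X$ is smooth and projective and $D$ has simple normal crossings. By assumption $A=K_X+D$ is big. For $P\in\mathcal V(\ZZ)$ we have $m_\infty(D,P)=h_D(P)+O(1)$. We also have $N(P)=O(1)$, because $x_1,\dots,x_n$ are regular functions on $V$. Theorem \ref{thm:vojta} with $\varepsilon=1/2$ therefore gives $h_A(P)\leq\frac12h_A(P)+O(1)$ outside a proper Zariski closed subset. Since $A$ is big, rational points with $h_A$ bounded above are not Zariski dense.
\end{proof}

The inequality \eqref{eq:positive}, on which the descent rests, uses that there is only one archimedean place and that denominators are negligible. Our argument does not reach the following question.

\begin{question}
Does Theorem \ref{intro:gcd} extend to the $S$-integral points of an MH variety over an arbitrary number field?
\end{question}

\end{document}
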